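\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\Rcs}{R_{\mathrm{cs}}}
\newcommand{\Rwz}{R_{\mathrm{WZ}}}

\begin{document}
\title{Sequential Lossy Source Coding with Decoder Side Information:\\ The Redundancy of Finite Lookahead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequential lossy coding of a memoryless source with decoder side information and instantaneous codes. The encoder sees $k$ future source symbols and the decoder sees $\ell$ future side information symbols. For $k=0$, Kaspi and Merhav proved that time-sharing scalar codes is optimal. We show that for large lookahead, memory is still useless up to and including the leading term of the redundancy, and we determine that term. With causal side information, the optimal rate exceeds the Weissman--El Gamal function by $\theta\ln k/(2k)+O(\ln\ln k/k)$. With side information lookahead, it exceeds the Wyner--Ziv function by $(\sigma+o(1))\sqrt{\ln r/r}$, where $r=\min(k,\ell)$. The constants $\theta$ and $\sigma$ are single-letter quantities. Both results hold for every finite-alphabet source and every non-extreme distortion level.
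\end{abstract}

\section{Introduction}
A real-time coding system can usually afford a short buffer, though not an unlimited one. Its designer would like to know how much rate a buffer of a given size saves, and whether anything better can be done with it than to cut the source into blocks. We address both questions for a discrete memoryless source (DMS) with side information (SI) at the decoder.

Without a buffer the answer is known. Neuhoff and Gilbert \cite{NG} showed that the best causal code for a DMS time-shares scalar quantizers, and Weissman and Merhav \cite{WM} extended this to several settings with SI. Kaspi and Merhav \cite{KM} treated zero-delay codes whose decoder may use the SI both to parse the bit-stream, as in \cite{AO}, and to reproduce the source. Their main theorem states that time-sharing two scalar codes is optimal, and that future SI symbols do not help. They point out that the result depends on the absence of encoder lookahead: one symbol of lookahead already turns the problem into that of coding a Markov source.

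With unlimited encoder lookahead, the optimal rate is the Wyner--Ziv function \cite{WZ} if the decoder has all the SI, and the function of Weissman and El Gamal \cite{WEG} if it has the SI causally. Less is known in between. Asnani and Weissman \cite{AW} gave a dynamic programming description of a related problem with fixed lookahead, and \cite{WEG} gives an infinite-letter formula for fixed SI lookahead. In lossless coding, Shayevitz, Meron, Feder and Zamir \cite{SMFZ} showed that memory matters greatly. The redundancy of sequential codes decays exponentially in the delay, while that of block codes is typically inversely proportional to it. Bounds for block codes therefore cannot be presumed to hold for sequential codes.

For lossy block codes of length $N$ without SI, the redundancy $\ln N/(2N)$ goes back to Zhang, Yang and Wei \cite{ZYW}; see \cite{SW,FHAL} for channel simulation and one-shot versions. Fan \cite{Fan} recently identified the coefficient in general: it is half the least probability, over optimal test channels, that the output is informative about the source. For Wyner--Ziv block codes with a fixed excess-distortion probability, Zhou \cite{Zhou}, building on Li and Li \cite{LL}, found the exact $N^{-1/2}$ term when every two source symbols are confusable. Expected distortion is a different criterion, and we know of no matching converse for it even for block codes. In the analogous joint source--channel problem, Kochman, Ordentlich and Polyanskiy \cite{KOP} proved a lower bound of order $N^{-1/2}$ and left a gap to the $\sqrt{\ln N/N}$ of separation.

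This paper extends the two single-user settings of \cite[Theorems 1 and 2]{KM} to large lookahead. For causal SI, we prove that codes with unbounded memory and SI-aware parsing have the same leading redundancy as block codes. Here the constant is that of \cite{Fan}, and the contribution is the converse. For SI lookahead, we prove that the redundancy has order $\sqrt{\ln r/r}$ and find its constant. This converse appears to be new for block codes as well. Neither result assumes positivity of the joint distribution or uniqueness of the optimal test channel.

Several ingredients have earlier sources. The first converse applies the local limit argument behind \cite{ZYW,SW} on sliding windows, in the manner of the periodic erasure bound of \cite{MS}. The second changes the measure on a window, as in the converses for streaming channel codes \cite{Sahai,LTK}. The usual feedforward argument was found to be vacuous in the moderate deviations regime of streaming Slepian--Wolf coding \cite{ZTM}. We avoid its use of Fano's inequality by differentiating a log-likelihood ratio, as in the area theorem \cite{MMU}, and telescoping over windows. Lemma~\ref{lem:gap} is a Lagrangian gap bound of the kind used in \cite{Zhou}.

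Section~\ref{sec:pre} contains notation and two lemmas. Section~\ref{sec:main} gives the model, the results, their proofs and an example. Section~\ref{sec:con} lists what remains open.

\section{Preliminaries}\label{sec:pre}
The pairs $(X_t,Y_t)$ are i.i.d.\ on a finite set $\mathcal X\times\mathcal Y$, with law $P(x)K(y|x)$ and positive marginals. The distortion measure is $d:\mathcal X\times\hat{\mathcal X}\to[0,\infty)$, with $\hat{\mathcal X}$ finite. We write $x_i^j=(x_i,\dots,x_j)$ and $x^j=x_1^j$, and a subscript $\sim t$ deletes coordinate $t$. Information is measured in nats, and $\|\cdot\|$ is the $\ell_1$ norm. Positive constants $c,C$ depend only on the source, on $d$ and on the distortion level, and may change from line to line. A constant $C_\eta$ may also depend on $\eta$.

Symbols $x,x'$ are \emph{confusable} if $K(y|x)K(y|x')>0$ for some $y$. Let $[x]$ be the connected component of $x$ in the resulting graph. For a distribution $q$ on $\mathcal X$, let $q^{[x]}$ be $q$ conditioned on $[x]$. Under the joint law $q(x)K(y|x)$, let $qK$ denote the law of $Y$, $q(x|y)$ the posterior, and $H_q(X|Y)$ the conditional entropy.

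A \emph{strategy} is a map $g:\mathcal Y\to\hat{\mathcal X}$. Let $\cG$ be the set of strategies and
\[
\rho(x,g)=\sum_yK(y|x)\,d(x,g(y)).
\]
A \emph{test channel} is a finite-valued $U$ with $U-X-Y$ Markov, together with a strategy $G$ that is a function of $U$. The functions of \cite{WEG} and \cite{WZ} are
\[
\Rcs(D)=\min I(X;U),\qquad \Rwz(D)=\min I(X;U|Y),
\]
where both minima are over test channels with $\E\rho(X,G)\le D$. Throughout, we fix $D$ with
\[
D_{\min}:=\E\min_g\rho(X,g)\;<\;D\;<\;D_{\max}:=\min_g\E\rho(X,g).
\]
On this interval both functions are convex, positive and strictly decreasing.

The following lemmas are proved in the Appendix.

\begin{lemma}\label{lem:gap}
Let $-\lambda$ be a subgradient of $\Rwz$ at $D$, and let $J=\Rwz(D)+\lambda D$. There is a function $\jmath$ on $\mathcal X$ such that
\[
\Phi_g(q)=-H_q(X|Y)+\sum_xq(x)[\lambda\rho(x,g)-\jmath(x)]
\]
has the following properties.
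\begin{enumerate}
\item[(i)] Each $\Phi_g$ is convex and nonnegative. Every test channel satisfies
\[
I(X;U|Y)+\lambda\E\rho(X,G)-J=\E\Phi_G(P_{X|U}).
\]
\item[(ii)] Among distributions supported in $[x]$, $\Phi_g$ has a unique minimizer $z_{g,x}$, and it is positive on $[x]$.
\item[(iii)] For every test channel and every $\eta>0$,
\[
\Pr\{\|P_{X|U}^{[X]}-z_{G,X}\|>\eta\}\le C_\eta\,\E\Phi_G(P_{X|U}).
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:flat}
Let $p=\prod_tp_t$ and $q=\prod_tq_t$, where the pairs $(p_t,q_t)$ come from a fixed finite family of pairs of distributions with equal finite supports. Suppose that $p_t\ne q_t$ for $N$ values of $t$. Then every event $E$ with $p(E)>0$ satisfies
\[
\KL(p(\cdot|E)\,\|\,q)\ge\tfrac12\ln(1+N)-C,
\]
where $C$ depends only on the family.
\end{lemma}

\section{Coding with Lookahead}\label{sec:main}
Let $0\le k<\infty$ and $0\le\ell\le\infty$. At time $t$, a \emph{$(k,\ell)$-code} sends a binary string $W_t=f_t(X^{t+k})$, possibly empty, and outputs $\hat X_t=h_t(W^t,Y^{t+\ell})$. The code must be instantaneous: given any value of $(W^{t-1},Y^{t+\ell})$, the possible values of $W_t$ form a prefix-free set. No bound is placed on the memory of either side.

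Let $L_n$ be $\ln2$ times the number of bits in $W^n$. Define $\cR_{k,\ell}(D)$ as the infimum of $\limsup_n\E L_n/n$ over codes with $\limsup_n\frac1n\sum_{t\le n}\E d(X_t,\hat X_t)\le D$. Theorems 1 and 2 of \cite{KM} determine $\cR_{0,0}$ and $\cR_{0,\infty}$ and show that they are equal.

Put $r=\min(k,\ell)$. The SI after time $t+k$ is independent of $(X^{t+k},Y^{t+k})$. It therefore relaxes no prefix condition, and the Bayes reproduction does not use it. Hence $\cR_{k,\ell}=\cR_{k,r}$, and we assume $\ell=r$ in the proofs.

\subsection{Main Results}
Let
\[
\theta(D)=\min\,\Pr\{P_{X|U}(\cdot|U)\ne P_X\},
\]
where the minimum is over test channels attaining $\Rcs(D)$. It is positive because $\Rcs(D)>0$.

\begin{theorem}[Causal SI]\label{thm:causal}
For all sufficiently large $k$,
\[
\frac{\theta(D)(\ln k-\ln\ln k)-C}{2k}\;\le\;\cR_{k,0}(D)-\Rcs(D)\;\le\;\frac{\theta(D)\ln k+C}{2k}.
\]
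The upper bound is attained by time-sharing block codes of length $k+1$.
\end{theorem}

Next, consider a test channel $U$ attaining $\Rwz(D)$ and a function $T$ of $U$ that is independent of $X$. Here $T$ is a time-sharing variable and may be constant. Let
\[
V(T)=\E\Big[\operatorname{Var}\Big(\ln\frac{P(Y|U)}{P(Y)}\,\Big|\,X,U\Big)\,\Big|\,T\Big],
\qquad
\sigma(D)=\inf_{U,T}\E\sqrt{V(T)} .
\]

\begin{theorem}[SI lookahead]\label{thm:wz}
As $r=\min(k,\ell)\to\infty$,
\[
\cR_{k,\ell}(D)=\Rwz(D)+(\sigma(D)+o(1))\sqrt{\frac{\ln r}{r}} .
\]
The right side is attained by time-sharing block codes of length $r+1$.
\end{theorem}

\noindent\textit{Remarks:}

\textbf{1.} At $k=0$, the theorem of \cite{KM} says that block codes of length $k+1$ are optimal. Theorems \ref{thm:causal} and \ref{thm:wz} say that this persists for large lookahead, in the leading term of the redundancy. It cannot persist exactly in all cases, because it fails at $D=D_{\min}$ by \cite{SMFZ}.

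\textbf{2.} We have $\theta(D)=1$ unless $\Rcs$ is affine on $[D,D_{\max}]$. If it is, and $[D_1,D_{\max}]$ is the maximal affine piece, then $\theta(D)=\Rcs(D)/\Rcs(D_1)$. Indeed, if $\theta<1$, conditioning on whether $U$ is informative splits the optimal channel into one of rate zero and one of rate $\Rcs(D)/\theta$. Both lie on the supporting line at $D$, so $\Rcs(D)/\theta\le\Rcs(D_1)$. Time-sharing between $D_1$ and $D_{\max}$ gives the reverse inequality.

\textbf{3.} If $K(y|x)>0$ for all $x,y$, then $\sigma(D)>0$ exactly when $\Rwz(D)<\Rcs(D)$, that is, when binning is needed. By Lemma~\ref{lem:gap}, the posteriors of optimal test channels lie in a fixed finite set. The variance vanishes only for values $u$ with $P_{Y|U=u}=P_Y$. Hence $\E\sqrt{V(T)}\ge cI(U;Y)\ge c(\Rcs(D)-\Rwz(D))$. Conversely, if the two rates agree, a channel attaining $\Rcs(D)$ attains $\Rwz(D)$ with $I(U;Y)=0$.

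\textbf{4.} A prefix-free block code of length $N$ is an $(N-1,N-1)$-code. So Theorem~\ref{thm:wz} gives the redundancy of variable-length Wyner--Ziv block codes under expected distortion. Its converse uses only that $\hat X_t$ is a function of the whole bit-stream and $Y^{t+r}$. It therefore also gives, with $r=\ell$, the speed at which the limited-lookahead function of \cite{WEG} approaches $\Rwz$.

\subsection{A Reduction Used in Both Converses}\label{sec:red}
Choose a code and a horizon $n\ge k^3$ such that
\begin{equation}\label{eq:choice}
\tfrac1n\E L_n\le\cR_{k,\ell}(D)+k^{-2},\qquad
\bar D:=\tfrac1n\sum_{t\le n}\E d(X_t,\hat X_t)\le D+k^{-2}.
\end{equation}
For a nearly optimal code, every large $n$ will do. Write $\bX=X^{n+k}$ and $\bY=Y^{n+k}$.

The strings $W^n$ need not form a prefix-free set, so we work with the bit-stream itself. Concatenate $W_1,\dots,W_n$ and pad with independent fair bits up to the maximal possible length $L^*$ (in nats). Call the result $B$. Then $B-\bX-\bY$ is Markov, $H(B)\le L^*$ and $H(B|\bX)=L^*-\E L_n$. Thus
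\begin{equation}\label{eq:kraft}
I(\bX;B)\le\E L_n .
\end{equation}
The decoder can parse $W^t$ from $(B,Y^{t+r})$. Let $G_t(y)$ be its output at time $t$ when it is run on $B$ and $Y^{t+r}$ with $Y_t$ replaced by $y$; a default symbol is used if parsing fails. The strategy $G_t$ is a function of $(B,Y^{t+r}_{\sim t})$, and $\hat X_t=G_t(Y_t)$. Hence $\E d(X_t,\hat X_t)=\E\rho(X_t,G_t)$.

In each converse, $\lambda$ and $J$ refer to the relevant rate-distortion function, and we put
\[
\delta=\tfrac1n\E L_n+\lambda\bar D-J .
\]
By \eqref{eq:choice}, $\delta$ is at most the redundancy plus $Ck^{-2}$, so it suffices to bound $\delta$ from below. The direct parts do not depend on the converses, and we use them as a priori upper bounds on $\delta$.

\subsection{Proof of Theorem \ref{thm:causal}}
Apply Lemma~\ref{lem:gap}(i) with $Y$ replaced by a constant and $\rho$ unchanged. With $J=\Rcs(D)+\lambda D$ it gives, for every test channel,
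\begin{equation}\label{eq:gap}
I(X;U)+\lambda\E\rho(X,G)-J=\E[\gamma_G+\KL(P_{X|U}\|z_G)].
\end{equation}
Here $z_g(x)=e^{\gamma_g+\jmath(x)-\lambda\rho(x,g)}$ is a positive distribution and $\gamma_g\ge0$. Call $g$ \emph{tight} if $\gamma_g=0$, and let $\cG_1$ be the set of tight $g$ with $z_g\ne P$.

By \eqref{eq:gap}, an optimal test channel has $P_{X|U}=z_G$. The laws $Q$ of $G$ under optimal test channels are exactly the solutions of the linear system
\begin{equation}\label{eq:poly}
\begin{gathered}
Q\ge0,\qquad Q(g)=0\text{ if $g$ is not tight},\\
\sum_gQ(g)z_g=P,\qquad\sum_{g,x}Q(g)z_g(x)\rho(x,g)=D .
\end{gathered}
\end{equation}
So $\theta=\theta(D)$ is the minimum of $Q(\cG_1)$ over these solutions.

\subsubsection{Converse part}
\emph{Step 1: single-letter gaps.} Let $q_t$ be the law of $X_t$ given $(B,X^{t-1},Y^{t-1})$, and let $\delta_t=\E[\gamma_{G_t}+\KL(q_t\|z_{G_t})]$. The $\delta_t$ are bounded by a constant. Since $\sum_{t\le n}I(X_t;B,X^{t-1},Y^{t-1})=I(X^n;B)$, equations \eqref{eq:kraft} and \eqref{eq:gap} give
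\[
\sum_{t\le n}\delta_t\le n\delta .
\]
Also $\E\|q_t-z_{G_t}\|\le\sqrt{2\delta_t}$ by Pinsker's inequality, and $\Pr\{\gamma_{G_t}>0\}\le C\delta_t$.

By the direct part, $0\le\delta\le C\ln k/k$. As $\lambda>0$, this and \eqref{eq:choice} give $|\bar D-D|\le C\ln k/k$. Hence the time-averaged law $\bar Q$ of $G_t$ satisfies \eqref{eq:poly} up to errors $O(k^{-1/3})$. Hoffman's bound \cite{Hof} states that the distance to the solution set of a feasible linear system is at most a constant times the largest violation. Therefore
\begin{equation}\label{eq:theta}
\bar Q(\cG_1)\ge\theta-Ck^{-1/3}.
\end{equation}

\emph{Step 2: informative pairs.} Call $(g,y)$ \emph{informative} if $z_g(\cdot|y)\ne P(\cdot|y)$. We claim that every $g\in\cG_1$ belongs to an informative pair.

Write $e^{-\gamma_g}=\sum_\Gamma\sum_{x\in\Gamma}e^{\jmath(x)-\lambda\rho(x,g)}$, with $\Gamma$ ranging over the components. The terms for different $\Gamma$ depend on the values of $g$ on disjoint subsets of $\mathcal Y$. A tight $g$ maximizes the sum, so it maximizes every term. Thus $z_g(\Gamma)$ is the same for all tight $g$, and it equals $P(\Gamma)$ by \eqref{eq:poly}. If a tight $g$ is in no informative pair, then $z_g/P$ is constant on each component, and so $z_g=P$. This proves the claim.

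\emph{Step 3: removing the dependence on later bits.} When run with a false SI symbol, the decoder may read beyond $W^t$. So $G_t$ need not be a function of $(W^t,Y^{t-1})$. The strategy $\tilde G_t=h_t(W^t,Y^{t-1},\cdot)$ is such a function. We claim that
\begin{equation}\label{eq:mismatch}
\Pr\{z_{G_t}(\cdot|Y_t)\ne z_{\tilde G_t}(\cdot|Y_t)\}\le C\delta_t .
\end{equation}
If $q_t$ has a zero entry, then $\KL(q_t\|z_{G_t})\ge c$. It therefore suffices to prove equality when $q_t$ is positive.

Take any $x$ with $K(Y_t|x)>0$. Some source sequence that begins with $(X^{t-1},x)$ can produce the stream $B$. For every $y$ with $K(y|x)>0$, the decoder run on $(B,Y^{t-1},y)$ parses the first $t$ messages of that sequence. The choice $y=Y_t$ shows that these messages are $W^t$. Hence $G_t(y)=\tilde G_t(y)$ for all such $y$, and $\rho(x,G_t)=\rho(x,\tilde G_t)$. Since $z_g(x|y)$ is proportional to $K(y|x)e^{\jmath(x)-\lambda\rho(x,g)}$, \eqref{eq:mismatch} follows.

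\emph{Step 4: the cost of one window.} Let $m=\lceil k/\ln k\rceil$, $0\le a\le n-m-k$ and $b=a+m$. Put $A=\{a+1,\dots,b\}$ and $S=(X^a,X_{b+1}^{b+k},Y^{b+k})$. By the chain rule,
\begin{align*}
\sum_{t=a+1}^{b+k}\delta_t
&\ge\E\ln\frac{P(X_{a+1}^{b+k},Y_{a+1}^{b+k}\,|\,B,X^a,Y^a)}{\prod_{t=a+1}^{b+k}(z_{G_t}K)(Y_t)\,z_{G_t}(X_t|Y_t)}\\
&\ge\E\ln\frac{P(X_A|B,S)}{\prod_{t\in A}z_{G_t}(X_t|Y_t)} .
\end{align*}
For the second line, recall that $G_t$ depends only on $(B,Y^{t-1})$. The factors dropped from the denominator thus form a conditional law of $(X_{b+1}^{b+k},Y_{a+1}^{b+k})$, and the dropped term is a divergence.

Now $W^b$ is a function of $(B,S)$, so $H(X_A|B,S)\le H(X_A|W^b,S)$. The logarithms in the denominator are bounded, so \eqref{eq:mismatch} gives
\begin{equation}\label{eq:window}
\begin{aligned}
\sum_{t=a+1}^{b+k}\delta_t+C\sum_{t\in A}\delta_t
&\ge\E\ln\frac{P(X_A|W^b,S)}{\prod_{t\in A}z_{\tilde G_t}(X_t|Y_t)}\\
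&\ge\tfrac12\E\ln(1+N_A)-C,
\end{aligned}
\end{equation}
where $N_A$ counts the $t\in A$ for which $(\tilde G_t,Y_t)$ is informative. The last step is where the lookahead constraint enters. Given $S$, the vector $X_A$ has law $\prod_tP(\cdot|Y_t)$, and $W^b$ is a function of $X_A$. The numerator is therefore a product law conditioned on an event. The strategies $\tilde G_t$, $t\in A$, are determined by $(W^b,S)$, so Lemma~\ref{lem:flat} applies.

\emph{Step 5: summing the windows.} Let $M_A$ count the $t\in A$ with $G_t\in\cG_1$. By Step 2, there is $c_0>0$ such that, given $(B,X^{t-1},Y^{t-1})$, the pair $(G_t,Y_t)$ is informative with probability at least $c_01\{G_t\in\cG_1\}-\|q_t-z_{G_t}\|$. The orthogonality of martingale differences and \eqref{eq:mismatch} give
\[
\E(c_0M_A-N_A)^+\le\sqrt m+C\sum_{t\in A}\sqrt{\delta_t}.
\]
By concavity, $\ln(1+N_A)\ge\frac{\min(N_A,c_0M_A)}{c_0m}\ln(1+c_0m)$.

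Insert these bounds into \eqref{eq:window} and sum over $a$. Each $t$ lies in at most $m+k$ windows and in at most $m$ sets $A$. All but $2m+k$ values of $t$ lie in exactly $m$ sets $A$. Dividing by $n$,
\[
(k+Cm)\delta\ge\tfrac12\ln(1+c_0m)\Big[\bar Q(\cG_1)-\frac{2m+k}{n}-\frac C{\sqrt m}-C\sqrt\delta\Big]-C .
\]
Since $m\delta\le C$, \eqref{eq:theta} yields $k\delta\ge\frac\theta2(\ln k-\ln\ln k)-C$. This is the lower bound.

\subsubsection{Direct part}
The leading term here is known \cite{ZYW,Fan}. We include a short proof that gives the stated remainder.

A block code of length $N=k+1$ sends its codeword at the first instant of the block and nothing afterwards. Random codes may be used: their mean length and distortion are a convex combination of those of finitely many deterministic codes, which can be time-shared.

Take a solution $Q$ of \eqref{eq:poly} with $Q(\cG_1)=\theta$, and let $Q_1=Q(\cdot|\cG_1)$. Then $\sum_gQ_1(g)z_g=P$. So $Q_1$ defines a test channel, with information $I_1=\Rcs(D)/\theta$ and some distortion $D'$. The remaining strategies are used at zero rate for a fraction $1-\theta$ of the time. It suffices to construct a block code with mean length at most $NI_1+\frac12\ln N+C$ and mean distortion at most $D'$.

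Let $\imath(x,g)=\ln(z_g(x)/P(x))$ and $\Sigma=\sum_{t\le N}\imath(x_t,g_t)$. For tight $g$, the sum $\imath(x,g)+\lambda\rho(x,g)$ does not depend on $g$. The distortion requirement therefore holds if $\E\Sigma\ge NI_1$.

For fixed $x^N$, put
\[
\chi(\beta)=\sum_t\ln\sum_gQ_1(g)e^{\beta\imath(x_t,g)},\qquad
\vartheta=NI_1+1,\qquad\Delta=\vartheta-\chi'(1).
\]
Then $\chi(1)=0$, $\E\chi'(1)=NI_1$ and $\E\Delta^2\le CN$. Since $I_1>0$, the function $\imath(x,\cdot)$ is nonconstant on the support of $Q_1$ for some $x$. Call $x^N$ typical if its type lies in a small fixed neighborhood of $P$. For typical $x^N$ and large $N$, we have $cN\le\chi''\le CN$ on $[\frac12,\frac32]$, and there is $\beta$ in this interval with $\chi'(\beta)=\vartheta$ and $|\beta-1|\le|\Delta|/(cN)$.

Tilt $Q_1^N$ by $e^{\beta\Sigma}$. By the Berry--Esseen theorem, the tilted probability of $\vartheta\le\Sigma\le\vartheta+C$ is at least $N^{-1/2}$ when $C$ is large. Hence $p=Q_1^N\{\Sigma\ge\vartheta\}$ satisfies
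\[
\ln\frac1p\le\beta\vartheta-\chi(\beta)+\tfrac12\ln N+C\le\vartheta+\tfrac12\ln N+\frac{\Delta^2}{cN}+C,
\]
where we used $\chi(\beta)\ge(\beta-1)\chi'(1)$.

Draw codewords independently from $Q_1^N$. The encoder first sends one bit indicating typicality. For typical $x^N$, it finds the first index $j^*$ whose codeword has $\Sigma\ge\vartheta$. With $M=\lceil e^\vartheta\sqrt N\rceil$, it sends $j^*\bmod M$ by a fixed-length code, and $\lceil j^*/M\rceil$ by Elias's code, which spends at most $2\log_2i+1$ bits on the integer $i$. Given $x^N$, the index $j^*$ has mean $1/p$, so
\[
\E[\ln\lceil j^*/M\rceil\,|\,x^N]\le\ln\Big(1+\frac1{pM}\Big)\le C+\frac{\Delta^2}{cN}.
\]
This gives the required mean length. For atypical $x^N$, the decoder uses a fixed tight strategy. That case has exponentially small probability, so $\E\Sigma\ge NI_1$ for large $N$. \qed

\subsection{Proof of Theorem \ref{thm:wz}}
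\subsubsection{Converse part}
The idea is as follows. A nearly optimal code has $I(\bY;B)\le n\delta$, and its strategies are insensitive to the noise in the SI. They remain so when that noise is slightly biased over a window. The bias lowers the log-likelihood ratio of $\bY$ given $B$ at a computable rate, and the budget $I(\bY;B)$ must pay for this decrease.

Fix a small $\eta>0$. All $o(1)$ terms refer to $r\to\infty$ with $\eta$ fixed. By the direct part, $\delta\le C\sqrt{\ln r/r}$.

\emph{Step 1: the strategies are stable.} Let $q_t^-$ be the law of $X_t$ given $(B,\bY_{\sim t},X^{t-1})$, and let $q_t^+$ be its law given $(B,\bY_{\sim t},X_{t+1}^{n+k})$. Put $\alpha_t=\E\Phi_{G_t}(q_t^-)+\E\Phi_{G_t}(q_t^+)$. By \eqref{eq:kraft} and the chain rule,
\[
\E L_n\ge I(\bY;B)+I(\bX;B|\bY)\ge I(\bY;B)+\sum_{t\le n}I(X_t;B,\bY_{\sim t},X^{t-1}|Y_t).
\]
The same holds with $X_{t+1}^{n+k}$ in place of $X^{t-1}$. Lemma~\ref{lem:gap}(i) gives
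\begin{equation}\label{eq:budget}
I(\bY;B)\le n\delta,\qquad\sum_{t\le n}\alpha_t\le2n\delta .
\end{equation}

Let $\bY'$ be a second copy of the SI, conditionally independent of $(B,\bY)$ given $\bX$. Let $G_t'$ be the strategy computed from $(B,\bY')$, and set
\[
Z_t=z_{G_t',X_t},\qquad\Omega=(B,\bX,\bY').
\]
Given $\Omega$, the $Y_t$ are independent with laws $K(\cdot|X_t)$. We claim that
\begin{equation}\label{eq:stable}
\Pr\{z_{G_t,X_t}\ne Z_t\}\le C\alpha_t .
\end{equation}
Let $G_t''$ be computed from $B$, the past of $\bY'$ and the future of $\bY$. The posterior $q_t^-$ does not depend on $Y^{t-1}$. Replacing $Y^{t-1}$ by its copy thus changes neither $q_t^-$ nor the joint law of $(B,\bX,\bY)$. Apply Lemma~\ref{lem:gap}(iii) before and after this replacement, with tolerance less than half the minimal distance between distinct vectors $z_{g,x}$. It follows that $z_{G_t,X_t}=z_{G_t'',X_t}$ except with probability $C\alpha_t$. The same argument with $q_t^+$ compares $G_t''$ with $G_t'$ and proves \eqref{eq:stable}.

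For $t+r\le u\le n$, let $\pi_{t,u}$ be the law of $X_t$ given $(B,Y^u_{\sim t})$. These variables determine $G_t$, so $\E\Phi_{G_t}(\pi_{t,u})\le\alpha_t$ by convexity. By Lemma~\ref{lem:gap}(iii) and \eqref{eq:stable}, the event $\cE_{t,u}=\{\|\pi_{t,u}^{[X_t]}-Z_t\|>\eta\}$ satisfies
\begin{equation}\label{eq:bad}
\Pr(\cE_{t,u})\le C_\eta\alpha_t .
\end{equation}

\emph{Step 2: tilting the SI.} For $y$ with $K(y|X_t)>0$, let $\psi_t(y)$ be $\ln\frac{(Z_tK)(y)}{P(y)}$ minus its mean under $K(\cdot|X_t)$. Let $v_t$ be its variance under that law. Both are bounded functions of $\Omega$.

Put $m=\lceil\eta r\rceil$ and $\nu=\lceil r/m\rceil$. Take $n=Mm$, and split $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_M$ of length $m$. Let $\bar v_j$ be the average of $v_t$ over $I_j$, and let $T_j$ be the least multiple of $\eta$ that exceeds $\bar v_j$. Define
\[
\epsilon^2=\frac{(1-\eta)\ln r}{(\nu+1)m},\qquad s_t=\frac{\epsilon}{\sqrt{T_j}}\le\frac\epsilon{\sqrt\eta}\quad(t\in I_j).
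\]
To \emph{tilt} position $t$ is to draw $Y_t$, given $\Omega$, from $K(y|X_t)(1-s_t\psi_t(y))$. For large $r$ this is a distribution with the same support as $K(\cdot|X_t)$. The law of $\Omega$ is never changed, and the posteriors $\pi_{t,u}$ are always those computed under the original law.

Let $P^*$ be obtained by tilting any set of positions within $\nu+1$ consecutive blocks. Over these positions $\sum s_t^2v_t\le(1-\eta)\ln r$. Bounding each divergence by the $\chi^2$-divergence gives
\begin{equation}\label{eq:kl}
\KL(P^*\|P)\le\ln r .
\end{equation}
We also have
\[
\sum_yK(y|X_t)(1-s_t\psi_t(y))^{1+\eta}=1+\tfrac12\eta(1+\eta)s_t^2v_t+O(s_t^3),
\]
and $\sum s_t^3=o(1)$. Hence $\E(dP^*/dP)^{1+\eta}\le2r^{\eta(1-\eta^2)/2}$ for large $r$. With $\beta=\eta/(1+\eta)$, H\"older's inequality gives, for $f\ge0$,
\begin{equation}\label{eq:holder}
\E^*f\le2\big(r^{(1-\eta^2)/2}\,\E f^{1/\beta}\big)^\beta .
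\end{equation}
By \eqref{eq:bad}, $P^*(\cE_{t,u})\le p_t:=C_\eta(r^{(1-\eta^2)/2}\alpha_t)^\beta$. By \eqref{eq:budget} and concavity,
\[
\frac1n\sum_tp_t\le C_\eta\big(r^{-\eta^2/2}\sqrt{\ln r}\big)^\beta=o(1/\ln r).
\]

Let $\xi=\pi_{t,u}(X_t)$. Since $\E\xi^{-1}\le|\mathcal X|$, \eqref{eq:holder} gives $\E^*\xi^{-\beta}\le Cr$. Moreover $\beta\ln(1/\xi)\le2\ln r+r^{-2}\xi^{-\beta}$. Therefore
\begin{equation}\label{eq:omega}
\E^*\big[1_{\cE_{t,u}}(1+\ln(1/\xi))\big]\le\omega_t:=C_\eta(p_t\ln r+1/r),
\qquad\frac1n\sum_t\omega_t=o(1).
\end{equation}

\emph{Step 3: the effect of one tilt.} Let
\[
F_j=\ln\frac{P(Y^{jm}|B)}{P(Y^{jm})},
\]
again computed under the original law. Suppose that $t\le jm-r$ is not tilted under $P^*$, and write $\pi=\pi_{t,jm}$. As a function of $Y_t$, $F_j$ equals $\ln\frac{(\pi K)(Y_t)}{P(Y_t)}$ plus a term that does not involve $Y_t$. Tilting $t$ in addition therefore lowers the expectation of $F_j$ by exactly
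\[
\E^*\Big[s_t\sum_yK(y|X_t)\,\psi_t(y)\ln\frac{(\pi K)(y)}{P(y)}\Big].
\]
Outside $\cE_{t,jm}$, the logarithm equals $\psi_t(y)$ plus a constant plus $O(\eta)$, so the sum is at least $v_t-C\eta$. On $\cE_{t,jm}$, the bound $(\pi K)(y)\ge\xi K(y|X_t)$ shows that the sum is at least $v_t-C(1+\ln(1/\xi))$. By \eqref{eq:omega}, the decrease is at least
\begin{equation}\label{eq:drop}
\Delta_t:=\E[s_tv_t]-C\epsilon\sqrt\eta-C\epsilon\,\omega_t/\sqrt\eta .
\end{equation}

\emph{Step 4: telescoping.} Let $\phi(i,j)$ be the expectation of $F_j$ when the blocks $I_{i+1},\dots,I_j$ are tilted. We use the inequality $\E^*f\le\KL(P^*\|P)+\ln\E e^f$. Since $\E e^{F_j-F_{j+1}}\le1$ and $\E e^{-F_\nu}\le1$, \eqref{eq:kl} gives
\[
\phi(i,i+\nu+1)\ge\phi(i,i+\nu)-\ln r,\qquad\phi(0,\nu)\ge-\ln r .
\]
Every $t\in I_{i+1}$ satisfies $t\le(i+\nu+1)m-r$. Tilting these positions one at a time and using \eqref{eq:drop},
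\[
\phi(i,i+\nu+1)\le\phi(i+1,i+\nu+1)-\sum_{t\in I_{i+1}}\Delta_t .
\]
Combining the two bounds for $i=0,\dots,M-\nu-1$ yields
\[
\phi(M-\nu,M)\ge\sum_{t\le n-\nu m}\Delta_t-(M+1)\ln r .
\]
On the other hand, $F_M\le F_{M-\nu}+C\nu m$ pointwise, and $F_{M-\nu}$ involves no tilted position. So $\phi(M-\nu,M)\le n\delta+Cr$ by \eqref{eq:budget}.

Since $\bar v_j\ge T_j-\eta$ and $T_j\ge\eta$, we have $\sum_{t\in I_j}s_tv_t\ge\epsilon m(\sqrt{T_j}-\sqrt\eta)$. Let $\tau$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and let $T=T_j$ when $\tau\in I_j$. As $n\ge r^3$ and $(\ln r)/m=o(\epsilon)$, we obtain
\begin{equation}\label{eq:almost}
\delta\ge\epsilon\big(\E\sqrt T-C\sqrt\eta-o(1)\big).
\end{equation}

\emph{Step 5: identifying the constant.} Under the original law, $U=(T,G_\tau)$ is a test channel for $(X_\tau,Y_\tau)$, because the $T_j$ are functions of $\Omega$. Its alphabet does not depend on $r$, and its distortion is $\bar D\le D+o(1)$. Each $T_j$ has entropy at most $C_\eta$, so the chain rule gives
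\begin{align*}
I(X_\tau;U|Y_\tau)&\le\tfrac1nI(\bX;B,T_1,\dots,T_M|\bY)\le\tfrac1n\E L_n+C_\eta/m\le\Rwz(D)+o(1),\\
I(X_\tau;T)&\le\tfrac1n\sum_jI(X_{I_j};T_j)\le C_\eta/m=o(1).
\end{align*}
Let $v(g,x)$ be the variance of $\ln\frac{(z_{g,x}K)(Y)}{P(Y)}$ given $X=x$. By construction $\E[v_\tau|T]\le T$. By \eqref{eq:stable}, $v_\tau=v(G_\tau,X_\tau)$ with probability $1-o(1)$.

Take a subsequence along which $\E\sqrt T$ tends to its lower limit and the law of $(U,X_\tau,Y_\tau)$ converges. The limit attains $\Rwz(D)$, has $T$ independent of $X$, and satisfies $\E[v(G,X)|T]\le T$. By Lemma~\ref{lem:gap}, it has $P_{X|U}^{[X]}=z_{G,X}$ almost surely. Thus $v(G,X)$ is the conditional variance in the definition of $V(T)$, and $V(T)\le T$. It follows that $\liminf\E\sqrt T\ge\sigma(D)$.

Finally, $(\nu+1)m\le(1+2\eta)r+2$. Hence \eqref{eq:almost} gives $\liminf\delta\sqrt{r/\ln r}\ge\sigma(D)-C\sqrt\eta$. Letting $\eta\to0$ completes the converse.

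\subsubsection{Direct part}
Let $N=r+1$ and $\eta>0$. Fix a test channel, and put $\imath(u;y)=\ln\frac{P(y|u)}{P(y)}$ and $V=\E\operatorname{Var}(\imath(U;Y)|X,U)$. We construct a random block code whose mean length is at most
\begin{equation}\label{eq:wzlen}
NI(X;U|Y)+\sqrt{N(V+\eta)\ln N}+O(\ln N)
\end{equation}
and whose distortion is at most $\E\rho(X,G)+O(N^{-1/2})$.

This suffices. Apply the construction for each value of $T$ and time-share. Then remove the excess distortion by using a scalar code of distortion $D_{\min}$ for a fraction $O(N^{-1/2})$ of the time, which costs $O(N^{-1/2})$ in rate. Finally, let $\eta\to0$ and optimize over $(U,T)$.

We use type covering \cite{CK}. For each joint type $\Pi$ on $\mathcal X\times\mathcal U$, there is a set $\mathcal C_\Pi\subset\mathcal U^N$ of size at most $e^{NI_\Pi(X;U)+O(\ln N)}$ such that every $x^N$ of type $\Pi_X$ has joint type $\Pi$ with some member.

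The encoder passes $X^N$ through the test channel and computes the resulting joint type $\Pi$. It then selects $u^N\in\mathcal C_\Pi$ having joint type $\Pi$ with $X^N$. Given $(X^N,u^N)$, the sum $\sum_t\imath(u_t;Y_t)$ has independent bounded terms. Its mean $N\mu_\Pi$ and variance $NV_\Pi$ are linear in $\Pi$, so $\E\mu_\Pi=I(U;Y)$ and $\E V_\Pi=V$. Put
\[
\zeta_\Pi=\sqrt{N(V_\Pi+\eta)\ln N},\qquad A_\Pi=\sum_u\Pi(u)\,\KL(\Pi_{X|U=u}\|P_X).
\]
Then $A_\Pi\ge I_\Pi(X;U)$, and $A_\Pi\ge\mu_\Pi$ by data processing. Also $\E A_\Pi\le I(X;U)+O(\ln N/N)$, since the expected divergence of a type from its source is $O(\ln N/N)$.

The encoder sends $\Pi$, followed by a uniformly random hash of $u^N$ of length $N(A_\Pi-\mu_\Pi)+\zeta_\Pi+C'\ln N$ nats, rounded up to whole bits. This code is prefix-free, and Jensen's inequality gives \eqref{eq:wzlen}. The decoder looks for a member of $\mathcal C_\Pi$ with the received hash and with $\sum_t\imath(u_t;Y_t)\ge N\mu_\Pi-\zeta_\Pi$. It applies the corresponding strategies to $Y^N$.

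By Bernstein's inequality, the true word fails the test with probability at most $N^{-1/2}$ for large $N$. Any fixed word passes it with $P_Y^N$-probability at most $e^{-N\mu_\Pi+\zeta_\Pi}$. Since $\Pr\{\Pi,y^N\}\le P_Y^N(y^N)$, a false word is accepted with probability at most
\[
\sum_\Pi|\mathcal C_\Pi|\,e^{-NA_\Pi}N^{-C'}\le1/N
\]
when $C'$ is large. The true word has expected distortion $\E\rho(X,G)$, so decoding errors add only $O(N^{-1/2})$. \qed

\subsection{Example}
Let $X$ be a fair bit, let $Y$ be its output through a binary symmetric channel with crossover probability $0<p<\frac12$, and use Hamming distortion. Write $H_b$ for binary entropy and $*$ for binary convolution. By \cite{WEG,WZ}, $\Rcs$ and $\Rwz$ are the lower convex envelopes of the point $(p,0)$ with $\ln2-H_b(D)$ and with $H_b(p*D)-H_b(D)$, respectively. Let $D_1$ and $D_2$ be the two points of tangency, and put $u=\min(D,D_2)$. For $0<D<p$,
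\[
\theta(D)=\min\Big(1,\frac{p-D}{p-D_1}\Big),\qquad
\sigma(D)=\min\Big(1,\frac{p-D}{p-D_2}\Big)\sqrt{p(1-p)}\,\ln\frac{1-p*u}{p*u}.
\]
The first formula is Remark 2. For the second, symmetry lets us take $\jmath$ constant in Lemma~\ref{lem:gap}. The only possible posteriors of an optimal test channel are then $(1-u,u)$, $(u,1-u)$ and the uniform one. The first two have conditional variance $v=p(1-p)\ln^2\frac{1-p*u}{p*u}$, and the rate forces their total probability to be $w=\min(1,\frac{p-D}{p-D_2})$. If $w_T$ is this probability given $T$, then $\E\sqrt{V(T)}=\E\sqrt{w_Tv}\ge w\sqrt v$. Equality holds when $T$ indicates whether the posterior is uniform.

\section{Conclusions}\label{sec:con}
Memory across blocks is useless at zero delay by \cite{KM}. We have shown that at large lookahead it does not improve the leading term of the redundancy either. That term has order $\ln k/k$ with causal SI, and order $\sqrt{\ln r/r}$ with SI lookahead whenever $\sigma(D)>0$.

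The results are asymptotic and do not give $\cR_{k,\ell}$ for a fixed $k\ge1$. We were not able to close the gap of order $\ln\ln k/k$ in Theorem~\ref{thm:causal}. When $\sigma(D)=0$, Theorem~\ref{thm:wz} gives only an upper bound on the order of the redundancy. The endpoint $D=D_{\min}$, and the regime of fixed $\ell\ge1$ with $k\to\infty$, are not covered.

\appendix
\section{Proofs of the Lemmas}
\begin{proof}[Proof of Lemma \ref{lem:gap}]
(i) The function $H_q(X|Y)$ is concave in $q$, so $\Phi_g$ is convex. Let
\[
f(q)=\min_g\Big[-H_q(X|Y)+\lambda\sum_xq(x)\rho(x,g)\Big].
\]
The number $J$ is the minimum of $I(X;U|Y)+\lambda\E\rho(X,G)$ over test channels, and $I(X;U|Y)=H(X|Y)-\E H_{P_{X|U}}(X|Y)$. Hence the lower convex envelope of $f$ takes the value $J-H(X|Y)$ at $P$. Since $P$ is interior to the simplex, the envelope has a supporting function $q\mapsto\sum_xq(x)\jmath(x)$ there. This gives both nonnegativity and the identity.

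(ii) Let $q$ be supported in a component and vanish somewhere on it. By connectivity, there are $x'$ and $y$ with $q(x')=0$, $K(y|x')>0$ and $(qK)(y)>0$. Moving mass $\varepsilon$ to $x'$ raises $H_q(X|Y)$ by at least $c'\varepsilon\ln(1/\varepsilon)-O(\varepsilon)$, for some $c'>0$. The linear part changes by $O(\varepsilon)$, so $q$ is not a minimizer.

If $q$ and $q'$ are both minimizers, equality holds in the concavity of conditional entropy. Then $q(\cdot|y)=q'(\cdot|y)$ for every $y$ that they can produce. The ratio $q/q'$ is thus equal at confusable symbols, and $q=q'$.

(iii) The component of $X$ is a function of $Y$, so $\Phi_g(q)=\sum_xq(x)\Phi_g(q^{[x]})$. Therefore $\E\Phi_G(P_{X|U})=\E\Phi_G(P_{X|U}^{[X]})$. By nonnegativity, uniqueness and compactness, $\Phi_g$ is bounded below by a positive constant on the distributions supported in $[x]$ at distance at least $\eta$ from $z_{g,x}$. Markov's inequality completes the proof.
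\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
Under $q$, the sum $\Sigma=\sum_t\ln(q_t/p_t)$ has independent bounded terms and variance at least $cN$. By the Berry--Esseen theorem, $\Sigma$ falls in any given interval of unit length with $q$-probability at most $\kappa=C/\sqrt{1+N}$.

Let $\mu=p(\cdot|E)$. On $E$ we have $\Lambda:=\ln(\mu/q)=-\ln p(E)-\Sigma$. Hence, for every real $u$,
\[
\mu\{\Lambda\le u\}\le\sum_{j\ge0}e^{u-j}\kappa\le2\kappa e^u .
\]
Under $\mu$, the variable $2\kappa e^\Lambda$ therefore stochastically dominates a uniform variable on $(0,1)$. Taking logarithms and expectations gives $\KL(\mu\|q)\ge-\ln(2\kappa)-1$.
\end{proof}

\end{document}
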